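\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Hypersurfaces in $\mathbb S^5$ with zero Gauss curvature]
{A short local proof of Cui's theorem on minimal hypersurfaces in
$\mathbb S^5$ with zero Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui proved that constant scalar curvature and zero Gauss curvature force a
closed minimal hypersurface of $\mathbb S^5$ to be totally geodesic. We deduce
this from the constant rank theorem and linear algebra, without using
closedness.
\end{abstract}
\maketitle

\section{Introduction}

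Consider a closed minimal hypersurface $M^n$ of the unit sphere
$\mathbb S^{n+1}$, with shape operator $A$. Its scalar curvature is constant
exactly when $\abs{A}$ is. In that case Simons \cite{Sim68} showed that
$\abs{A}^2$ cannot lie strictly between $0$ and $n$, and by
Chern--do Carmo--Kobayashi \cite{CdCK70} and Lawson \cite{Law69} the value $n$
occurs only for the Clifford hypersurfaces. Chern's conjecture predicts that the
possible values form a discrete set. Its strong form reads as follows.

\begin{conj}\label{conj}
If a closed minimal hypersurface of $\mathbb S^{n+1}$ has constant scalar
curvature, then all its principal curvatures are constant.
\end{conj}

The case $n=3$ was settled by Chang \cite{Cha93}, after work of Peng--Terng
\cite{PT83}. For $n=4$, Deng--Gu--Wei \cite{DGW17} proved the conjecture when
$\tr A^3=0$, and He--Xu--Zhao \cite{HXZ26} when $\tr A^3$ is constant. This
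note concerns the following result, in which the extra condition is placed on
the Gauss (or Gauss--Kronecker) curvature $\mathcal K=\det A$.

\begin{theorem}[Cui \cite{Cui24}]\label{main}
Every closed minimal hypersurface of $\mathbb S^5$ whose scalar curvature is
constant and whose Gauss curvature vanishes is totally geodesic.
\end{theorem}

Cui's proof first excludes a double smallest principal curvature by computing
with $\nabla A$ and $\nabla^2A$. The Poincar\'e--Hopf and Gauss--Bonnet--Chern
theorems then give $\abs{A}^2=6$, contradicting a gap theorem of Yang--Cheng
\cite{YC98}. Ge--Liu--Luo--Yan \cite{GLLY26} and Deng--Kou \cite{DK26} have
since proved Conjecture \ref{conj} for $n=4$ and any constant $\mathcal K$. The
former quote Theorem \ref{main} for $\mathcal K=0$, and the latter also rely on
Gauss--Bonnet--Chern and \cite{YC98}.

Theorem \ref{main} also follows from older global results on degenerate Gauss
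maps. Ferus' theorems \cite{Fer70,Fer71} imply that any complete hypersurface
of $\mathbb S^5$ with $\mathcal K\equiv0$ is totally geodesic, and
Ishikawa--Morimoto \cite{IM01} obtained the corresponding statement for compact
hypersurfaces of $\mathbb RP^5$. On Ferus' route one shows that, where $A$ has
maximal rank, $\ker A$ defines a totally geodesic foliation. One then proves
that its leaves are complete, and studies a Riccati equation along them.

The proof given here needs none of these steps. It takes place near one point
and never differentiates $A$. It gives the following stronger form of
Theorem \ref{main}.

\begin{theorem}\label{local}
Let $M$ be an immersed hypersurface of $\mathbb S^5$, not necessarily complete
or minimal. If $\abs{A}$ is constant and $\mathcal K\equiv0$, then $M$ is
totally geodesic.
\end{theorem}

Along a fibre of the Gauss map, the inverse of the nonzero part of $A$ is a
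linear function of the position vector. This fact comes from the Gauss
parametrization of Dajczer--Gromoll \cite{DG85}, as does the idea of reading
curvature conditions as polynomial identities along the fibres. The parity
argument and dimension count that finish the proof are the simplest cases of
the obstructions in \cite{Fer70,IM01}. What we add is the observation that the
constancy of $\abs{A}$ leads directly to these obstructions through the
identity \eqref{poly}, so that no global argument is needed. Every step is
proved below, and none of the results cited above is assumed.

Section 2 fixes the notation, and Section 3 contains the proofs.

\section{Preliminary}

Let $x\colon M^4\to\mathbb S^5\subset\mathbb R^6$ be a smooth immersion. We
regard the tangent spaces of $M$ as subspaces of $\mathbb R^6$. A local unit
normal field $\nu$ of $M$ in $\mathbb S^5$, viewed as a map into $\mathbb R^6$,
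is the \emph{Gauss map}. Subscripts on $x$ and $\nu$ denote ordinary partial
derivatives in local coordinates $u_1,\dots,u_4$. The shape operator is the
symmetric endomorphism of $TM$ defined by
\begin{align}\label{shape}
Ax_i=-\nu_i.
\end{align}
In particular, $d\nu$ and $A$ have the same image. Since $\nu$ and the $\nu_j$
are tangent to $\mathbb S^5$ at $x$,
\begin{align}\label{orth}
\ip{x}{\nu}=0,\qquad \ip{x}{\nu_j}=0.
\end{align}
If $M$ is minimal, the Gauss equation gives its scalar curvature as
\begin{align}\label{scal}
R_M=12-\abs{A}^2.
\end{align}

For a real square matrix $P=(p_{ij})$ we write
$\abs{P}^2=\sum_{i,j}p_{ij}^2$, so that $\abs{Pv}\le\abs{P}\abs{v}$. The
adjugate $\adj P$ has entries polynomial in those of $P$, and equals
$(\det P)P^{-1}$ when $P$ is invertible.

\section{Proof of the main theorem}

We start with a fact about linear families of matrices.

\begin{lem}\label{alg}
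Let $r\in\{1,2,3\}$, let $N$ be a Euclidean space of dimension $5-r$, and let
$B$ be a linear map from $N$ to the real $r\times r$ matrices. Then the unit
sphere of $N$ has no nonempty open subset on which $B(\xi)$ is invertible and
$\abs{B(\xi)^{-1}}$ is constant.
\end{lem}

\begin{proof}
Suppose that $\abs{B(\xi)^{-1}}=c$ on such a subset. Since $B(\xi)^{-1}$ is
homogeneous of degree $-1$ in $\xi$, we have
\begin{align}\label{poly}
\abs{\xi}^2\abs{\adj B(\xi)}^2=c^2\bigl(\det B(\xi)\bigr)^2
\end{align}
on the open cone over this subset. Both sides are polynomials, so \eqref{poly}
holds on all of $N$. Hence every unit vector $\xi$ with $\det B(\xi)\ne0$
satisfies $\abs{B(\xi)^{-1}}=c$, and therefore
\begin{align}\label{bound}
\abs{v}\le c\abs{B(\xi)v}\qquad\text{for all } v\in\mathbb R^r.
\end{align}
These $\xi$ are dense in the unit sphere, because $\det B$ is a nonzero
homogeneous polynomial. By continuity, \eqref{bound} holds for every unit
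$\xi$. Thus $B(\xi)$ is invertible for all $\xi\neq0$.

This is impossible. If $r=3$, then $\det B(-\xi)=-\det B(\xi)$, so $\det B$ has
a zero on the unit circle of $N$. If $r\le2$, then $\dim N>r$, so the first
column of $B(\xi)$ vanishes for some $\xi\ne0$.
\end{proof}

The Gauss map supplies such a linear family (compare \cite{DG85}).

\begin{lem}\label{geom}
Suppose that $A$ has constant rank $r\in\{1,2,3\}$ near $p\in M$. Then there
are a submanifold $F\subset M$ through $p$, a subspace $N\subset\mathbb R^6$ of
dimension $5-r$, and a linear map $B$ from $N$ to the real $r\times r$ matrices
such that:
\begin{itemize}
\item[(i)] $x(F)$ is an open subset of the unit sphere of $N$;
\item[(ii)] for $q\in F$, the matrix $B(x(q))$ is invertible and
$\abs{B(x(q))^{-1}}=\abs{A}(q)$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof $i,j,k$ run from $1$ to $r$. By the constant rank theorem, there
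are coordinates $u_1,\dots,u_4$ centred at $p$ in which $\nu$ depends only on
$u_1,\dots,u_r$. Then $\nu_1,\dots,\nu_r$ is a basis of $\im A$ at each point.
After a linear change of $u_1,\dots,u_r$, this basis is orthonormal at $p$. Put
\begin{gather*}
F=\{u_1=\dots=u_r=0\},\qquad
N=\{\nu(p),\nu_1(p),\dots,\nu_r(p)\}^\perp,\\
B(\xi)=\bigl(b_{ij}(\xi)\bigr),\qquad b_{ij}(\xi)=\ip{\xi}{\nu_{ij}(p)}.
\end{gather*}
The $r+1$ vectors defining $N$ are orthonormal, so $\dim N=5-r$. By the choice
of coordinates, $\nu$, $\nu_i$ and $\nu_{ij}$ are constant along $F$.

(i) By \eqref{orth}, the immersion $x|_F$ takes values in the unit sphere of
$N$. Both $F$ and this sphere have dimension $4-r$, so $x(F)$ is open in it.

(ii) We work at $q\in F$ and write $b_{ij}=b_{ij}(x(q))$. Differentiating
$\ip{x}{\nu_j}=0$ with respect to $u_i$ gives $\ip{x_i}{\nu_j}=-b_{ij}$. So the
tangent vector $x_i+\sum_jb_{ij}\nu_j$ is orthogonal to $\im A$. As $A$ is
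symmetric, this vector lies in $\ker A$, and \eqref{shape} yields
\begin{align*}
\sum_jb_{ij}\,A\nu_j=\nu_i.
\end{align*}
Taking the inner product with $\nu_k$ shows that $B(x(q))$ is invertible, with
inverse $\bigl(\ip{A\nu_j}{\nu_k}\bigr)$. This is the matrix of $A|_{\im A}$ in
an orthonormal basis. Since $A$ vanishes on the orthogonal complement of
$\im A$, its norm is $\abs{A}(q)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{local}]
By \eqref{scal}, Theorem \ref{main} is a special case of Theorem \ref{local}.
So let $\abs{A}$ be constant and $\det A\equiv0$, and suppose that
$A\not\equiv0$. The maximal rank $r$ of $A$ on $M$ is then $1$, $2$ or $3$. Rank
is lower semicontinuous, so it equals $r$ on a nonempty open set. There
Lemma \ref{geom} gives a linear map $B$ such that, on the nonempty open subset
$x(F)$ of the unit sphere of $N$, the matrix $B(\xi)$ is invertible and
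$\abs{B(\xi)^{-1}}$ is constant. This contradicts Lemma \ref{alg}. Hence
$A\equiv0$.
\end{proof}

\noindent{\bf Remark.}
The analogous statement in $\mathbb S^4$ is false, since Cartan's minimal
hypersurface has principal curvatures $-\sqrt3$, $0$, $\sqrt3$. In that example
$r=\dim N=2$, so neither the parity argument nor the dimension count in
Lemma \ref{alg} applies.

\end{document}
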